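\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Separating invariants and points at infinity]{Separating invariants and points at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
For a linear algebraic group $G$, let $\bsep(G)$ be the least $d$ such that, in every representation of $G$, the invariants of degree $\leq d$ separate the same points as all invariants do. A theorem of Kohls and Kraft says: {\it $\bsep(G)$ is finite exactly when $G$ is finite.} We give a short proof which treats all infinite groups and all characteristics at once. It uses Hilbert's Nullstellensatz and one comparison of degrees, and no structure theory of algebraic groups.

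The proof shows more: if $G\subset\GL(V)$ is infinite, then separating invariants of a vector in $V$ and a form of degree $n$ on $V$ must reach degree $n+1$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $K$, with no restriction on the characteristic. Throughout, $G$ is a linear algebraic group, i.e. a closed subgroup of some $\GL_{m}(K)$, and a {\it $G$-module\/} is a finite dimensional rational representation $V$ of $G$. We write $\OOO(V)$ for the ring of polynomial functions on $V$ and $\OOO(V)_{n}$ for the space of forms of degree $n$. The group acts on both by $g\cdot h:=h\circ g^{-1}$, and $\OOO(V)^{G}_{\leq d}$ stands for the space of invariants of degree at most $d$. Separating sets were introduced by \name{Derksen} and \name{Kemper} \cite[Definition 2.3.8]{DK02}, and the numbers $\bsep$ by \name{Kohls} and \name{Kraft} \cite{KK10}.

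\begin{defn}
A function $f$ {\it separates\/} two points $v,w\in V$ if $f(v)\neq f(w)$. A set $S\subset\OOO(V)^{G}$ is {\it separating\/} if every pair of points separated by an invariant is separated by an element of $S$. In $\NN\cup\{\infty\}$ we put
$$
\bsep(G,V):=\inf\{d\mid \OOO(V)^{G}_{\leq d}\text{ is separating}\},
\qquad
\bsep(G):=\sup_{V}\bsep(G,V),
$$
where $V$ runs through all $G$-modules.
\end{defn}

The purpose of this note is to give a simple proof of the main theorem of \cite{KK10}.

\begin{thA}[\name{Kohls} and \name{Kraft}]
For a linear algebraic group $G$, the conditions $\bsep(G)<\infty$ and $|G|<\infty$ are equivalent.
\end{thA}

Finite groups are easy to handle (Proposition~\ref{finite.prop}). For an infinite group $G\subset\GL(V)$ we will show that
$$
\bsep\bigl(G,\,V\oplus\OOO(V)_{n}\bigr)\geq n+1\quad\text{for all } n\geq 1
$$
(section~\ref{infinite.sec}, Theorem~\ref{infinite.thm}). The idea is to read the invariance equation $f(v,h\circ g)=f(gv,h)$ as a polynomial equation for the matrix $g$. If $f$ has bidegree $(p,q)$, then the two sides have degrees $nq$ and $p$ in $g$, and we compare them at a point at infinity of $G$.

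For completeness, section~\ref{relative.sec} contains a brief proof of the relative bounds from \cite[Theorem B]{KK10}. They play no part in the proof of Theorem~A.

\begin{thB}[\name{Kohls} and \name{Kraft}]
Every subgroup $H$ of a finite group $G$ satisfies
$$
\bsep(H)\leq\bsep(G)\leq[G:H]\,\bsep(H),
$$
and every normal subgroup $H$ satisfies $\bsep(G)\leq\bsep(G/H)\,\bsep(H)$.
\end{thB}

We do not return to the values of $\bsep$ for particular finite groups computed in \cite[Theorem C]{KK10}.

\section{Earlier work and two classical facts}\label{known.sec}
The original proof of Theorem~A in \cite[section~3]{KK10} passes to the identity component by means of induced modules, and then to a quotient which is the multiplicative group $K^{*}$, the additive group $K^{+}$, or semisimple. The semisimple case uses Weyl modules and associated bundles $G\times^{H}X$. The additive group needs one argument in characteristic zero and another in positive characteristic.

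\name{Elmer} and \name{Kohls} \cite[section~4]{EK16} found a more elementary proof, the simplest earlier one known to us. They avoid geometric invariant theory by a computation with weights, which applies whenever $G$ contains a non-trivial torus. For the other groups one still needs the passage to the identity component, the fact that a connected group without non-trivial tori is unipotent, a quotient isomorphic to $K^{+}$, and a treatment of $K^{+}$ depending on the characteristic.

Our proof borrows from both papers. The module $V\oplus\OOO(V)_{n}$ and its evaluation invariant are the ones used in \cite[section~4]{EK16} for groups containing a torus. In dual notation they already occur in \cite[Proposition~5]{KK10}, for $K^{+}$ in characteristic zero. From there we also take the use of two points with equal first component, and the aim of proving $p\geq nq$. What we add is the choice of these two points by means of a point at infinity of $G$, and the proof of $p\geq nq$ by leading forms. This step replaces all the reductions and case distinctions listed above.

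There is a parallel result for generating invariants: a group whose invariant rings are generated in uniformly bounded degree is finite. It is due to \name{Derksen} and \name{Kemper} \cite{DK04} in characteristic zero and to \name{Bryant} and \name{Kemper} \cite{BK05} in general. Since generating sets are separating, Theorem~\ref{infinite.thm} proves this as well, over our field $K$.

\par\smallskip
We need two well-known facts, and we prove both. The first is the easy half of Theorem~A, see \cite[Corollary 3.9.14]{DK02}.

\begin{prop}\label{finite.prop}
Let $G$ be finite and $V$ a $G$-module. Any two points $v,w\in V$ in different orbits are separated by an invariant of degree $\leq|G|$. Hence $\bsep(G)\leq|G|$.
\end{prop}

\begin{proof}
Since $K$ is infinite, $V^{*}$ is not a finite union of proper subspaces. So there is a linear form $\ell$ with $\ell(gv)\neq\ell(w)$ for all $g\in G$. The invariant
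$$
u\mapsto\prod_{g\in G}\bigl(\ell(gu)-\ell(w)\bigr)
$$
has degree $\leq|G|$, and it vanishes at $w$ but not at $v$.
\end{proof}

The second fact says that the projective closure of an infinite subset of affine space meets the hyperplane at infinity. By the {\it leading form\/} $\widehat P$ of a non-zero polynomial $P$ we mean its homogeneous component of degree $\deg P$.

\begin{lem}\label{infinity.lem}
Let $X$ be an infinite subset of a finite dimensional vector space $E$. Then there is a non-zero $z\in E$ such that $\widehat P(z)=0$ for every non-zero $P\in\OOO(E)$ vanishing on $X$.
\end{lem}

We call such a vector $z$ a {\it point at infinity\/} of $X$.

\begin{proof}
Otherwise these leading forms have no common zero in $E\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains a power of each coordinate, hence all forms of degree $\geq N$ for some $N$. Thus a form $F$ of degree $d\geq N$ can be written as $F=\sum_{i}a_{i}\widehat{P_{i}}$, where $P_{i}$ vanishes on $X$ and $a_{i}$ is a form of degree $d-\deg P_{i}$. On $X$ it agrees with $F-\sum_{i}a_{i}P_{i}$, which has degree $<d$. By induction, every polynomial agrees on $X$ with one of degree $<N$, and so $\OOO(E)|_{X}$ is finite dimensional. This is impossible, because the values of a polynomial can be prescribed on any finite subset of $X$.
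\end{proof}

\section{The case of infinite groups}\label{infinite.sec}
Together with Proposition~\ref{finite.prop}, the next result proves Theorem~A.

\begin{thm}\label{infinite.thm}
Let $G\subset\GL(V)$ be an infinite closed subgroup, and let $n\geq1$. Then the $G$-module $W_{n}:=V\oplus\OOO(V)_{n}$ satisfies $\bsep(G,W_{n})\geq n+1$. In particular, $\bsep(G)=\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{infinity.lem}, the subset $G\subset\End(V)$ has a point at infinity $z\neq0$. Choose $v\in V$ with $zv\neq0$, then $h\in\OOO(V)_{n}$ with $h(zv)\neq0$, and put
$$
w:=(v,\,h\circ z),\qquad w':=(v,\,0).
$$
The evaluation $(u,k)\mapsto k(u)$ is an invariant on $W_{n}$. It separates $w$ and $w'$, its values being $h(zv)$ and $0$.

Let $f$ be any invariant separating $w$ and $w'$. We have to show that $\deg f\geq n+1$. The bihomogeneous components of $f$ are invariants, and one of them separates $w$ and $w'$. So we may assume that $f$ is homogeneous of degree $p$ in the first argument and of degree $q$ in the second. As $w$ and $w'$ have the same first component, $q\geq 1$. Hence $f(w')=0$ and $f(w)\neq0$.

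Consider the polynomial function
$$
P(x):=f(v,\,h\circ x)-f(xv,\,h),\qquad x\in\End(V).
$$
It vanishes on $G$, because $g\cdot(v,h\circ g)=(gv,h)$. Its first term is homogeneous of degree $nq$ in $x$ and takes the value $f(w)\neq0$ at $z$. Its second term is homogeneous of degree $p$ (or zero). If $p<nq$, then the first term would be the leading form of $P$, and so it would vanish at $z$. Therefore $p\geq nq$, and $\deg f=p+q\geq n+1$.
\end{proof}

\begin{exa}
Let $G=K^{*}$ act on $V=K$ by multiplication. Then $W_{n}$ has the weights $1$ and $-n$, and its invariant ring is generated by the evaluation, which has degree $n+1$. So the bound of Theorem~\ref{infinite.thm} is attained for every $n$.
\end{exa}

\begin{exa}
Let $V=K^{2}$, with basis $e_{1},e_{2}$ and coordinates $y_{1},y_{2}$, and let
$$
G=\{1+sz\mid s\in K\}\simeq K^{+},\qquad z=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
$$
The coefficient of $s^{\deg P}$ in $P(1+sz)$ is $\widehat P(z)$, so $z$ is a point at infinity of $G$. Taking $v=e_{2}$ and $h=y_{1}^{n}$ we get $w=(e_{2},y_{2}^{n})$ and $w'=(e_{2},0)$. Up to notation this is the pair from \cite[Proposition~5]{KK10}, which therefore works in every characteristic.
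\end{exa}

\begin{rem}
One cannot prove Theorem~A by separating points from the origin only. Indeed, for $K^{+}$ in characteristic zero, a point which is separated from $0$ by some invariant is already separated from $0$ in degree $\leq2$, see \cite{EK16}.
\end{rem}

\section{Relative bounds for finite groups}\label{relative.sec}
From now on $G$ is finite. By Proposition~\ref{finite.prop}, a set of invariants is then separating if and only if it distinguishes all orbits. Parts (a) and (c) below use the same constructions as \cite[Corollary~1 and Theorem~2]{KK10}. The inequality in (b) goes back to \name{Kemper} \cite[Corollary~24]{Kem09}. We obtain it from the product used in Proposition~\ref{finite.prop}, where \cite{KK10} uses polarizations of symmetric functions.

\begin{proof}[Proof of Theorem B]
(a) Let $W$ be an $H$-module, embedded in $\Ind_{H}^{G}W=\bigoplus_{gH\in G/H}gW$. Since $gW\cap W=0$ for $g\notin H$, two points of $W$ in different $H$-orbits lie in different $G$-orbits. They are separated by a $G$-invariant of degree $\leq\bsep(G)$, whose restriction to $W$ is $H$-invariant. Thus $\bsep(H)\leq\bsep(G)$.

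\smallskip
For the other two inequalities, let $V$ be a $G$-module and let $v,w\in V$ lie in different $G$-orbits. Put $d:=\bsep(H,V)$ and $U:=\OOO(V)^{H}_{\leq d}$. For each $g\in G$ the points $gv$ and $w$ lie in different $H$-orbits, so they are separated by an element of $U$.

\smallskip
(b) As $U$ is not a finite union of proper subspaces, a single $f\in U$ satisfies $f(gv)\neq f(w)$ for all $g\in G$. Then
$$
u\mapsto\prod_{Hg\in H\backslash G}\bigl(f(gu)-f(w)\bigr)
$$
is a well-defined $G$-invariant of degree $\leq[G:H]\,d$, and it vanishes at $w$ but not at $v$. Thus $\bsep(G,V)\leq[G:H]\,\bsep(H,V)$.

\smallskip
(c) If $H$ is normal, then $U$ is a $G/H$-module. The map $\varphi\colon V\to U^{*}$ given by $\varphi(u)(f):=f(u)$ is $G$-equivariant, and its coordinates have degree $\leq d$. We have $g\varphi(v)=\varphi(gv)\neq\varphi(w)$ for all $g\in G$, so $\varphi(v)$ and $\varphi(w)$ are separated by a $G/H$-invariant $F$ of degree $\leq\bsep(G/H)$. The $G$-invariant $F\circ\varphi$ separates $v$ and $w$. Thus $\bsep(G,V)\leq\bsep(G/H)\,\bsep(H,V)$.
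\end{proof}

\end{document}
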